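\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\def \R{\mathbb R}
\def \B{\mathbb B}
\def \N{\mathbb N}
\def \Z{\mathbb Z}
\def \K{\mathcal K}
\def \HH{\mathcal H}
\def \e{\varepsilon}
\newcommand \vol[2][n-1]{\left|#2\right|_{#1}}
\newcommand \dist {\operatorname{dist}}
\newcommand \conv {\operatorname{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{On convex bodies determined by their non-central sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every dimension $n\geq 2$ the Barker--Larman problem has a positive answer for most convex bodies, in the sense of Baire category: such a body is determined, among all convex bodies, by the areas of its sections by the hyperplanes tangent to a fixed interior ball.
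We also prove, for every $n \geq 3$ and with no symmetry or smoothness assumption, that a convex body whose sections tangent to the unit ball have constant area $A$ is a ball, whenever $A$ lies in a set of Hausdorff dimension one described by continued fractions.
Finally, we show that in dimensions $3$ and $4$ every convex body is determined by the areas and the centroids of these sections.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Geometric tomography seeks to recover a convex body (a compact convex set with interior points) from measurements of its sections. In 2001 Barker and Larman \cite{BL} proposed to measure the sections that touch a fixed ball. Their question is the following.

Suppose that the interiors of the convex bodies $K, L \subseteq \R^n$ contain the unit Euclidean ball $\B_n$, and that
\begin{equation}
\label{eq_equal}
\vol{K \cap H} = \vol{L \cap H}
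\end{equation}
for all hyperplanes $H$ tangent to $\B_n$. Must $K$ and $L$ coincide?

Here $\vol[k]{\,\cdot\,}$ is the $k$-dimensional volume, which we call area when $k=n-1$. They also asked the question with a general convex body $D$ in place of $\B_n$.

For hyperplanes through the origin, the areas are a linear transform of a power of the radial function, and a complete theory is available (see \cite{Ga}). For tangent hyperplanes the dependence on the body is non-linear, and much less is known.

Santal\'o \cite{Sa} gave a positive answer when $n=2$ and $L$ is a disc centered at the origin. Barker and Larman obtained uniqueness from larger families of sections, such as the tangent planes of codimension at least two. Yaskin \cite{Y} gave a positive answer when $K$ and $L$ are both polytopes.

Yaskin and Zhang \cite{YZ} showed that in the plane two inner discs suffice, if neither contains the other. Makai and Martini \cite{MM} solved an infinitesimal version of the problem. Centered balls have been characterized by their sections together with further data: the volumes of the caps, by Kurusa and \'Odor \cite{KO}, or the total volume when $n=3$, by Yaskin and Yaskina \cite{YY}.

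Recently Haddad and Ryabogin \cite{HR} proved that a symmetric convex body of revolution in $\R^4$, whose tangent sections have constant area $A$, is a ball if $A$ belongs to a certain arithmetic set of positive Hausdorff dimension. On the other hand, Haddad \cite{H} constructed approximate counterexamples of arbitrarily high order in $\R^4$. These suggest that uniqueness should not be expected for all bodies, and lead one to ask which bodies are determined. To our knowledge, for $n \geq 3$ no body was known to be determined by \eqref{eq_equal} among all convex bodies.

Our main result says that most bodies are, in every dimension. A convex body is of class $C^\infty_+$ if its boundary is smooth with positive Gauss curvature. We write $\K_D$ for the set of convex bodies containing $D$ in their interiors. With the Hausdorff metric it is a Baire space.

\begin{theorem}
\label{thm_generic}
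Let $n \geq 2$ and let $D \subseteq \R^n$ be a convex body of class $C^\infty_+$, for instance $D = \B_n$. The bodies $K \in \K_D$ with the following property form a dense $G_\delta$ subset of $\K_D$:

If $L \in \K_D$ and \eqref{eq_equal} holds for every hyperplane $H$ supporting $D$, then $L=K$.
\end{theorem}

A category statement gives no information about balls, and our second theorem deals with them. It removes from the theorem of \cite{HR} the restriction on the dimension, the central symmetry and the axis of revolution. The admissible set of areas is a different one, and it has full Hausdorff dimension. Following \cite{HR}, we attach to $A>0$ the rotation number
\[
\gamma_A = \tfrac 1\pi \arctan\big((A/\omega_{n-1})^{1/(n-1)}\big), \qquad \omega_{n-1} = \vol{\B_{n-1}}.
\]

\begin{theorem}
\label{thm_ball}
For every $n \geq 3$ there is $\e_n>0$ with the following property. Let $\mathbb A_n$ be the set of $A>0$ for which $\frac 12 - \gamma_A$ is irrational and its continued fraction $[0,a_1,a_2,\ldots]$ satisfies
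\[
a_j \leq \e_n a_1 \quad \text{for all } j \geq 2.
\]
If $A \in \mathbb A_n$, $K \in \K_{\B_n}$, and $\vol{K \cap H} = A$ for every hyperplane $H$ tangent to $\B_n$, then $K$ is a ball centered at the origin. The set $\mathbb A_n$ has Hausdorff dimension $1$.
\end{theorem}

With one more measurement per hyperplane there are no exceptional bodies at all. Let $H^+$ denote the closed half-space bounded by $H$ that does not contain the origin. The next theorem is due to Kurusa and \'Odor \cite{KO} when $L$ is a centered ball.

\begin{theorem}
\label{thm_caps}
For every $n \geq 3$ there is $c_n \geq 1$, with $c_3=c_4=1$, such that the following holds. Let $K, L \subseteq \R^n$ be convex bodies containing $c_n \B_n$ in their interiors. If
\[
\vol{K \cap H} = \vol{L \cap H} \quad\text{and}\quad \vol[n]{K \cap H^+} = \vol[n]{L \cap H^+}
\]
for every hyperplane $H$ tangent to $\B_n$, then $K=L$.

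For $n=3,4$, the second equality may be replaced by the condition that $K \cap H$ and $L \cap H$ have the same centroid.
\end{theorem}

The proof of Theorem \ref{thm_generic} has two parts. In Section \ref{sec_cone} we average the areas over the supporting hyperplanes through a point $p$, and define a number $J_p$ that measures the singularity of this average as $p$ moves. We show that the numbers $J_p$ have bounded sum over suitable sets of points far from the body. In Section \ref{sec_ridges} we carve many small ridges on a smooth body, so that this sum is very large for points near its boundary. Any other body with the same sections must then come close to those points. The focusing effect behind this argument is the one that makes the wave equation ill-posed in $L^1$ (see Littman \cite{Li}). Category theorems for other tomographic data go back to Vol\v ci\v c and Zamfirescu \cite{VZ}.

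In Section \ref{sec_constant} we prove Theorem \ref{thm_ball}. The arithmetic condition limits the loss caused by small divisors to two derivatives, and convexity gives back exactly two.

In Section \ref{sec_wave} we prove Theorem \ref{thm_caps}. We use a wave equation outside $\B_n$ whose light rays are the lines tangent to $\B_n$. By convexity, no signal can travel between $K \setminus L$ and $L \setminus K$.

Lastly, the role of arithmetic in Theorem \ref{thm_ball} has a linear ancestor in Ungar's ``freak theorem'' \cite{U}, as was pointed out in \cite{HR}. There, whether a function on the sphere is determined by its integrals over caps of one radius depends on the position of that radius relative to the zeros of Gegenbauer polynomials. Zeros of Gegenbauer polynomials are also the source of our small divisors.

\section{Analysis of the areas along a tangent cone}
\label{sec_cone}

We begin with notation. The radial function, support function, Minkowski functional and polar body of $K$ are $\rho_K$, $h_K$, $\|\cdot\|_K$ and $K^\circ$. The closed ball of center $x$ and radius $r$ is $B(x,r)$, and $\HH^k$ is the Hausdorff measure. We set $u_+^\kappa = u^\kappa$ for $u>0$ and $u_+^\kappa=0$ otherwise. The letters $c, C$ denote positive constants that may change from line to line.

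Let $D$ be as in Theorem \ref{thm_generic}, with the origin in its interior. Then $D^\circ$ is also of class $C^\infty_+$, and the hyperplanes supporting $D$ are $H_z = \{x : x \cdot z = 1\}$ with $z \in \partial D^\circ$. For a bounded Borel set $E$ we write
\[
f_E(z) = |z|^{-1} \vol{E \cap H_z}, \qquad z \in \partial D^\circ.
\]
For $m \in \N$, let $\K_m$ be the set of convex bodies $L$ with $(1+\frac 1m) D \subseteq L \subseteq mD$. These sets are compact and their union is $\K_D$.

In this section $n \geq 3$ and $\kappa = \frac{n-4}2$. We fix $m \in \N$, $\delta>0$ and a closed ball $V$ disjoint from $D$. Constants depend only on $D, m, \delta, V$.

\subsection{Computation of the averaged area}

For $p \in V$ and small $|t|$, the set
\[
\Sigma_{p,t} = \{z \in \partial D^\circ : p \cdot z = 1+t\}
\]
parametrizes the supporting hyperplanes through $p/(1+t)$. It is a smooth $(n-2)$-dimensional convex surface of positive curvature. Define
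\[
F_{E,p}(t) = \int_{\Sigma_{p,t}} f_E \, d\HH^{n-2}.
\]

We use cylindrical coordinates $x = ap + b\eta$, where $a \in \R$, $b \geq 0$ and $\eta \in S_p = S^{n-1} \cap p^\perp$. Let $h^+$ and $h^-$ be the maximum and the minimum of $\eta \cdot z$ over $z \in \Sigma_{p,t}$. They are smooth in $(p,t,\eta)$, and $h^+ - h^- \geq c$. Put
\begin{align*}
\ell_t(x) &= \max_{z \in \Sigma_{p,t}} (x \cdot z - 1) = (1+t)a - 1 + b h^+, \\
\tilde\ell_t(x) &= \max_{z \in \Sigma_{p,t}} (1 - x \cdot z) = 1 - (1+t)a - b h^-.
\end{align*}
These functions are affine on each half-plane $\eta = \text{const}$, and
\begin{equation}
\label{eq_sum}
\ell_t + \tilde \ell_t = b(h^+ - h^-).
\end{equation}
The set $\{\ell_0 \leq 0\}$ is the solid tangent cone
\[
\Gamma_p = \{p + s(q-p) : q \in D,\ s \geq 0\}.
\]
Each half-plane contains exactly one generator of $\partial\Gamma_p$, and this generator touches $D$.

The function $z \mapsto \eta \cdot z$ has two critical points on $\Sigma_{p,t}$, both non-degenerate. Hence the image of $\HH^{n-2}$ under it has a density of the form
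\[
(h^+ - v)_+^\kappa \, (v - h^-)_+^\kappa \, w(p,t,\eta,v),
\]
with $w$ smooth and positive for $h^- \leq v \leq h^+$, endpoints included. Indeed, by the Morse lemma with parameters, at distance $s$ from an endpoint the density is $s^\kappa$ times the mean of a smooth positive function over the sphere of radius $\sqrt s$ in $\R^{n-2}$. Such a mean is smooth in $s$.

Projecting $H_z$ onto $p^\perp$ gives
\[
f_E(z) = \frac{|p|}{1+t} \int_{S_p} \int_0^\infty 1_E\Big( \frac{1 - b\, \eta \cdot z}{1+t}\, p + b\eta \Big) b^{n-2} \, db \, d\eta.
\]
Now integrate in $z$, and for fixed $b,\eta$ pass from $v = \eta \cdot z$ to $a = (1-bv)/(1+t)$. Since $b(h^+-v) = \ell_t$ and $b(v-h^-) = \tilde\ell_t$, we arrive at the following formula.

\begin{proposition}
\label{prop_formula}
For every bounded Borel set $E$,
\[
F_{E,p}(t) = |p| \int_{S_p} \iint_{b>0} 1_E(ap+b\eta) \, (\ell_t)_+^\kappa \, (\tilde\ell_t)_+^\kappa \, b \, w \; da \, db \, d\eta,
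\]
where $w$ is evaluated at $v = (1-(1+t)a)/b$.
\end{proposition}

We measure the singularity of this function at $t=0$ with a finite difference.

\begin{definition}
Let $\mathcal D_t F = \sum_{i=0}^n (-1)^i \binom ni F((1-i)t)$. We define
\[
J_p(E) = \limsup_{t \to 0^+} t^{-n/2} |\mathcal D_t F_{E,p}|.
\]
\end{definition}

Notice that $J_p(E)$ depends on $E$ only through the function $f_E$.

\subsection{Singularities produced by a distant body}

For $x \in \partial L$, let $\sigma_L(x)$ be the diameter of the set of outer unit normals of $L$ at $x$. It vanishes at the smooth points of $\partial L$.

\begin{lemma}
\label{lem_upper}
If $L \in \K_m$, $p \in V$ and $\dist(p,L) \geq \delta$, then
\[
J_p(L) \leq C \int_{\partial L \cap \partial \Gamma_p} \sigma_L \, d\HH^{n-2}.
\]
\end{lemma}

\begin{proof}
First, $\tilde\ell_0>0$ on $L$. Otherwise some $x \in L$ would satisfy $2p-x \in \Gamma_p$, that is, $p-x = s(q-p)$ with $q \in D$ and $s \geq 0$. This gives $p \in [x,q] \subseteq L$, a contradiction. By compactness $\tilde\ell_t \geq c$ on $L$ for $|t|$ small, and by \eqref{eq_sum}, $b \geq c$ on $L \cap \{\ell_t \geq 0\}$.

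Fix $\eta$. Let $M$ be the section of $L$ by the plane spanned by $p$ and $\eta$, and extend $\ell_t$ affinely from the half-plane of $\eta$ to this plane. Extending $w$ smoothly and inserting cut-offs in $b$ and $\tilde\ell_t$, we can write Proposition \ref{prop_formula} as
\[
F_{L,p}(t) = \int_{S_p} I_\eta(t) \, d\eta, \qquad I_\eta(t) = \int_M (\ell_t)_+^\kappa \, \Theta(x,t) \, dx,
\]
where $\Theta$ is smooth, with derivatives of order at most $n$ bounded by $C$.

The chord $M \cap \{\ell_0=0\}$ contains a point of $D$, and $M$ contains a disc of radius $c$ around that point. The endpoints $x_1, x_2$ of the chord belong to $\partial L \cap \partial\Gamma_p$. Let $W \supseteq M$ be the intersection of two half-planes supporting $M$ at $x_1$ and $x_2$. Because of the disc, the sides of $W$ form angles at least $c$ with the chord. So for a small constant $c_0$, the set $W \cap \{|\ell_0| \leq c_0\}$ is a trapezoid, and for $|u| \leq c_0$ the line $\{\ell_0=u\}$ meets $W \setminus M$ in two segments adjacent to the sides of $W$. Their lengths are at most $e(|u|)|u|$, where $e$ is a non-decreasing function with
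\begin{equation}
\label{eq_e}
e \leq C, \qquad e(0^+) \leq C(\sigma_L(x_1) + \sigma_L(x_2)).
\end{equation}
For the second bound we used that the normals of $M$ are projections of unit normals of $L$, and that these projections have length at least $c$.

A part of $\Theta$ supported in $\{|\ell_0| \geq c_0/4\}$ contributes to $I_\eta$ a function with bounded $n$-th derivative near $0$, and so contributes $O(t^n)$ to $\mathcal D_t I_\eta$. We may therefore assume that $\Theta$ is supported in $\{|\ell_0| \leq c_0/2\}$. Write $\int_M = \int_W - \int_{W \setminus M}$. Taking $u = \ell_t$ as one of the coordinates, the integral over $W$ becomes $\int_0^\infty u^\kappa \Theta_1(u,t) \, du$ with $\Theta_1$ smooth and of bounded support. It also contributes $O(t^n)$.

It remains to treat $W \setminus M$. Choose $C_0$ so that $|\ell_{t'} - \ell_0| \leq C_0 t/2$ on the trapezoid whenever $|t'| \leq nt$. The part of $W \setminus M$ where $|\ell_0| \leq C_0 t$ lies in two strips of width $C e(C_0t)\, t$ along the sides of $W$. In the direction of these sides $\ell_{t'}$ has slope at least $c$ in absolute value. As $\kappa>-1$ and $\kappa + 2 = n/2$, this part contributes at most $C e(C_0t)\, t^{n/2}$ to each term of the finite difference.

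Consider now the part where $s \leq |\ell_0| \leq 2s$, with $s = 2^i C_0 t$ and $i \geq 0$. It has measure at most $C e(2s) s^2$, and there the $n$-th derivative of the integrand with respect to $t'$ is at most $C s^{\kappa-n}$. Adding everything,
\[
t^{-n/2} |\mathcal D_t I_\eta| \leq C t^{n/2} + C \sum_{i \geq 0} 2^{-in/2} e(2^{i+1} C_0 t).
\]
By \eqref{eq_e} the right-hand side is bounded, and Fatou's lemma gives
\[
J_p(L) \leq C \int_{S_p} \big(\sigma_L(x_1(\eta)) + \sigma_L(x_2(\eta))\big) \, d\eta.
\]
The lemma follows because the map $x \mapsto \eta$ is Lipschitz on $\{b \geq c\}$.
\end{proof}

The next estimate is known (see \cite{AAC}). We include a short proof.

\begin{lemma}
\label{lem_total}
If $L \in \K_m$, then $\int_{\partial L} \sigma_L \, d\HH^{n-2} \leq C$.
\end{lemma}

\begin{proof}
The boundary of $L$ is covered by $C$ graphs of convex $C$-Lipschitz functions $\varphi$ over open balls of radius $c$ in $\R^{n-1}$. Let $\sigma(y)$ be the diameter of the subdifferential of $\varphi$ at $y$. It bounds $\sigma_L$ at the corresponding point of the graph.

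After subtracting an affine function, $\varphi(y)=0$ and $\varphi(y+v) \geq \frac 12 \sigma(y) |v \cdot \xi|$ for some unit vector $\xi$. The mean of $\varphi$ over the sphere of radius $r$ about $y$ is then a convex function of $r$ which vanishes at $0$ and is at least $c\sigma(y) r$. So its derivative is at least $c\sigma(y)$. By the divergence theorem, the positive measure $\Delta\varphi$ gives $B(y,r)$ mass at least $c \sigma(y) r^{n-2}$. The density theorem \cite[Theorem 2.56]{AFP} yields $\Delta \varphi \geq c\, \sigma \HH^{n-2}$, and the total mass of $\Delta\varphi$ is at most $C$.
\end{proof}

\begin{proposition}
\label{prop_sum}
Let $L \in \K_m$, and let $p_1, \ldots, p_N \in V$ be distinct points at distance at least $\delta$ from $L$. If no line through two of them meets $D$, then
\[
\sum_{j=1}^N J_{p_j}(L) \leq C,
\]
where $C$ does not depend on $N$.
\end{proposition}

\begin{proof}
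By Lemmas \ref{lem_upper} and \ref{lem_total}, it suffices to show that $\HH^{n-2}$-almost no point of $\partial L$ lies on three of the cones $\partial \Gamma_{p_j}$.

Let $x \in \partial L$ lie on the first three, say. They are smooth at $x$, with tangent hyperplanes $H_{z_1}, H_{z_2}, H_{z_3}$ supporting $D$. The point $q_i$ where $H_{z_i}$ touches $D$ is different from $x$, and $p_i$ lies on the line through $x$ and $q_i$. By the hypothesis, the $z_i$ are therefore distinct. They lie in the hyperplane $\{z : x \cdot z = 1\}$, and they are not collinear because $D^\circ$ is strictly convex. So they are linearly independent, and near $x$ the three cones intersect in a manifold of dimension $n-3$.
\end{proof}

\section{Carving many small ridges}
\label{sec_ridges}

We will see that a ridge of diameter $r$ and angle $r$, placed on the cone $\partial \Gamma_p$ at distance $r$ from its vertex, gives $J_p \geq c r^{n/2}$. A smooth body has room for about $r^{1-n}$ such ridges. For $n \geq 3$ and small $r$, the total exceeds the bound of Proposition \ref{prop_sum}.

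\begin{proposition}
\label{prop_carve}
Let $n \geq 2$ and $m \in \N$. Let $K_0 \in \K_D$ be of class $C^\infty_+$, and let $U$ be an open set meeting $\partial K_0$. Then arbitrarily close to $K_0$ there is $K \in \K_D$ such that every $L \in \K_m$ with $f_L = f_K$ meets $U$.
\end{proposition}

\begin{proof}
Fix $x^* \in U \cap \partial K_0$. We start with the case $n=2$.

Consider the chord cut from a body of $\K_D$ by a supporting line of $D$, as a function of the angle of the line. Its length is the sum of the distances from the contact point to the two endpoints. Locally each distance is a minimum of smooth functions, one for each supporting line of the body. Different supporting lines at the endpoint give different derivatives. So each distance is differentiable if the endpoint is a smooth point, and its derivative jumps downwards if the endpoint is a corner. Hence the length fails to be differentiable exactly at the lines through corners.

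Take $K = \conv(K_0 \cup \{p\})$ with $p \in U \setminus K_0$ close to $x^*$. Its only corner is $p$. If $f_L=f_K$, then $L$ has a corner, and both supporting lines of $D$ through that corner pass through $p$. Thus the corner is $p$, and $L$ meets $U$.

Now let $n \geq 3$. Constants may depend on $K_0$ and $U$, but not on the small parameter $r$ below. Put $\phi(x) = \|x\|_{K_0}^2 - 1$. The function $\phi - c|x|^2$ is convex, and $\nabla\phi(x^*) \cdot (q - x^*) \leq \phi(q) \leq -c$ for $q \in D$. Choose $\delta$ so that $B(x^*,3\delta) \subseteq U \setminus D$, and so that $\nabla \phi(x) \cdot (q-p) \leq -c$ for all $q \in D$ and all $x,p$ in $V = B(x^*,2\delta)$. Then for some $c_1>0$,
\begin{equation}
\label{eq_descent}
\phi(x) \leq \phi(p) - c_1 |x-p| \qquad \text{for } p \in V,\ x \in V \cap \Gamma_p.
\end{equation}

Choose $N \geq c r^{1-n}$ points $p_j \in B(x^*, \delta/2)$ with $\phi(p_j) = r$, such that the balls $B_j = B(p_j, 2r/c_1)$ are disjoint. Write $\Gamma_j = \Gamma_{p_j}$. By \eqref{eq_descent}, $p_i \notin \Gamma_j$ for $i \neq j$, so no line through two of the points meets $D$. Also by \eqref{eq_descent},
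\begin{equation}
\label{eq_local}
\Gamma_j \cap V \cap \{\phi \geq -r\} \subseteq B_j.
\end{equation}

Let us construct $K$. Consider the coordinates $a,b,\eta$ and the function $\ell_0$ attached to $p_j$. For $x \in K_0$ we have
\[
cr \leq |x-p_j| \leq C(|\ell_0(x)| + b).
\]
Hence there is $c_2>0$ such that $b \geq cr$ on $K_0 \cap \{|\ell_0| \leq 2c_2 r\}$. On this set $\ell_0$ is smooth, with gradient bounded by $C$ and Hessian bounded by $C/r$. Let
\[
\zeta(s) = \begin{cases} 0, & s \leq 0,\\ s - s^2/(2c_2), & 0 \leq s \leq c_2, \\ c_2/2, & s \geq c_2, \end{cases}
\qquad \text{and} \qquad \zeta_j = r^2 \zeta(-\ell_0/r).
\]
The function $\zeta$ is the sum of $\max(s,0)$ and a function with bounded Lipschitz derivative. It follows that on $K_0$ we have $0 \leq \zeta_j \leq Cr^2$ and $|\nabla \zeta_j| \leq Cr$, and that $\zeta_j + C|x|^2$ is convex.

Fix a smooth function $0 \leq \chi \leq 1$, supported in $V$ and equal to $1$ on $B(x^*,\delta)$. For a small $\e>0$ independent of $r$, all the functions $\phi + \e \chi \zeta_j$ are convex on $K_0$. Define
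\[
E_j = \{x \in K_0 : \phi + \e \chi \zeta_j > 0\}, \qquad K = K_0 \setminus \bigcup_{j=1}^N E_j.
\]
Then $K$ is a convex body containing $\{\phi \leq -Cr^2\}$. So $K \to K_0$ as $r \to 0$, and $K \in \K_D$ for small $r$.

Next we estimate $J_{p_j}(K)$. By \eqref{eq_local}, the closure of $E_i$ lies in $B_i$ and misses $\Gamma_j$ for $i \neq j$. The convex body $K \cup E_j = K_0 \setminus \bigcup_{i \neq j} E_i$ therefore agrees with $K_0$ near $\Gamma_j$, and it does not contain $p_j$. Lemma \ref{lem_upper}, with suitable values of $m$ and $\delta$, gives $J_{p_j}(K \cup E_j) = 0$. Since $F_{E,p}$ is additive in $E$, we get $J_{p_j}(K) = J_{p_j}(E_j)$.

The set $E_j$ lies in $B_j$ and in the interior of $\Gamma_j$, hence in the interior of $\conv(D \cup \{p_j\})$. If $t \leq 0$ and $z \in \Sigma_{p_j,t}$, this convex hull lies on one side of $H_z$. So $F_{E_j,p_j}(t) = 0$ for $t \leq 0$, and
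\[
J_{p_j}(K) = \limsup_{t \to 0^+} t^{-n/2} F_{E_j,p_j}(t).
\]

Fix $\eta \in S_{p_j}$. By \eqref{eq_descent}, the corresponding generator crosses $\partial K_0$ transversally at a point $x_\eta \in B_j$. At this point $b$ is comparable to $r$, and by \eqref{eq_sum} so is $\tilde\ell_0$. Moreover $\partial_t \ell_t = a + b\, \partial_t h^+ = 1+O(r)$. Near $x_\eta$, the functions $u=-\ell_0$ and $\phi$ are coordinates on the half-plane, with $da\,db \geq c \, du \, d\phi$. When $t>0$ is small enough in terms of $r$, the set $E_j$ contains the triangle
\[
0<u<t/4, \qquad -\e r u/2 < \phi < 0.
\]
This triangle has measure at least $crt^2$, and $t/2 \leq \ell_t \leq 2t$ on it. Proposition \ref{prop_formula} gives
\[
F_{E_j,p_j}(t) \geq c \, t^\kappa \, r^{\kappa} \, r \cdot r t^2 = c \, r^{n/2} t^{n/2}.
\]
Consequently
\[
\sum_{j=1}^N J_{p_j}(K) \geq c \, r^{1-n/2},
\]
which tends to infinity as $r \to 0$.

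Finally, if $L \in \K_m$ misses $U$, then $\dist(p_j,L) \geq \delta$ for all $j$. By Proposition \ref{prop_sum}, $\sum_j J_{p_j}(L)$ is bounded independently of $r$ and $L$. So for small $r$, no such $L$ satisfies $f_L=f_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_generic}]
For an open set $U$ and $m \in \N$, let
\begin{align*}
\mathcal O_U &= \{K \in \K_D : \partial K \cap U \neq \emptyset\},\\
\mathcal F_{U,m} &= \{K \in \K_D : f_K = f_L \text{ for some } L \in \K_m \text{ with } L \cap U = \emptyset\}.
\end{align*}
The first set is open. The second is closed in $\K_D$, because $\K_m$ is compact and $K \mapsto f_K(z)$ is continuous on $\K_D$. Bodies of class $C^\infty_+$ are dense, so by Proposition \ref{prop_carve} the set $\mathcal O_U \cap \mathcal F_{U,m}$ has empty interior. It is therefore a nowhere dense $F_\sigma$ set. Clearly none of its elements has the property in the theorem.

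Conversely, suppose that $f_K=f_L$ with $L \neq K$. We cannot have $K \subseteq L$, since a supporting hyperplane of $D$ through an interior point of $L \setminus K$ would violate \eqref{eq_equal}. So some point of $\partial K$ lies outside $L$. Then $K \in \mathcal O_U \cap \mathcal F_{U,m}$ for some $m$ and some open ball $U$ with rational center and radius. The bodies without the property thus form a countable union of nowhere dense $F_\sigma$ sets, and Baire's theorem finishes the proof.
\end{proof}

\section{Sections of constant area}
\label{sec_constant}

From now on $n \geq 3$, $D = \B_n$, and constants depend only on $n$ unless otherwise indicated. We write $\nabla$ and $\Delta$ for the gradient and the Laplacian of $S^{n-1}$, and $P_k$ for the orthogonal projection onto the spherical harmonics of degree $k$. Put
\[
\lambda = \tfrac{n-2}2, \qquad \nu_k = k+\lambda,
\]
so that $\lambda^2 - \Delta$ acts on the harmonics of degree $k$ as multiplication by $\nu_k^2$.

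\subsection{The area equation in spherical harmonics}

Let $G_k$ be the Gegenbauer polynomial of degree $k$ and index $\lambda$, normalized by $G_k(1)=1$. Let
\[
\psi_k(s) = \int_s^1 G_k(v) (1-v^2)^{\frac{n-3}2} \, dv \quad \text{for } 0 \leq s \leq 1, \qquad \psi_k(s) = 0 \quad \text{for } s \geq 1.
\]
By Fubini's theorem and the Funk--Hecke formula, every harmonic $Y$ of degree $k$ satisfies, for $t>0$,
\begin{equation}
\label{eq_FH}
\int_{S^{n-1}} Y(\xi) \vol[n]{K \cap \{x \cdot \xi \geq t\}} d\xi = \vol[n-2]{S^{n-2}} \int_K Y\Big(\frac x{|x|}\Big) \psi_k\Big(\frac t{|x|}\Big) dx.
\end{equation}
The derivative at $t=1$ is the corresponding formula for the areas of the tangent sections.

For the rest of this section, $K \in \K_{\B_n}$ has all its tangent sections of area $A$. So does the ball $R\B_n$, where $A = \omega_{n-1}(R^2-1)^{(n-1)/2}$. Subtracting the formulas for these two bodies, we obtain the area equation
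\begin{equation}
\label{eq_area}
P_k \left[ \int_R^{\rho_K} G_k(1/r) (1-r^{-2})^{\frac{n-3}2} r^{n-2} \, dr \right] = 0 \qquad \text{for all } k \geq 0.
\end{equation}
We set
\[
\varrho = \rho_K/R, \qquad \tau = \arcsin(1/R) = \pi(\tfrac 12 - \gamma_A).
\]

First we show that $K$ is nearly round when $A$ is large. In the limit, the even harmonics give Funk's theorem and the odd ones give the symmetry criterion of Makai, Martini and \'Odor \cite{MMO}.

\begin{lemma}
\label{lem_close}
As $R \to \infty$ we have $\|\varrho - 1\|_\infty \to 0$, uniformly in $K$.
\end{lemma}

\begin{proof}
For $\rho \geq 1$, the integral from $1$ to $\rho$ of the integrand in \eqref{eq_area} equals
\[
d_k \rho^{n-1} + O_k(\rho^{n-5/2}) \quad (k \text{ even}), \qquad d_k \rho^{n-2} + O_k(\rho^{n-5/2}) \quad (k \text{ odd}).
\]
Here $d_k$ is $G_k(0)/(n-1)$ or $G_k'(0)/(n-2)$ respectively, so $d_k \neq 0$.

Take a sequence of bodies $K_j$ with $R_j \to \infty$. It suffices to show that a subsequence of $M_j = K_j/R_j$ converges to $\B_n$. The case $k=0$ of \eqref{eq_area} shows that $\int \varrho_j^{n-1}$ is bounded. It then follows from \eqref{eq_area} that for each harmonic $Y$,
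\begin{equation}
\label{eq_limits}
\int Y (\varrho_j^{n-1} - 1) \to 0 \quad (Y \text{ even}), \qquad \int Y \varrho_j^{n-2} \to 0 \quad (Y \text{ odd}).
\end{equation}
Pass to a subsequence along which $\varrho_j^{n-1} d\theta$ converges weakly to a measure $\mu$. The even part of $\mu$ is $d\theta$, so $\mu$ is non-zero and absolutely continuous.

If the minimal widths of the $M_j$ tended to zero along a subsequence, $\mu$ would be supported on a great subsphere. So each $M_j$ contains a ball of a fixed radius $r_0$. If the $M_j$ were not uniformly bounded, a subsequence would contain balls of radius $r_0/2$ at distances $T_j \to \infty$ from the origin. Then $\varrho_j \geq T_j$ on caps of radius comparable to $r_0/T_j$, and $\mu$ would have an atom.

Hence a subsequence converges to a convex body $M$ containing the origin. Since $\vol[n]{M_j \triangle M} \to 0$, we have $\varrho_j^n \to \rho_M^n$ in $L^1$. By \eqref{eq_limits}, almost everywhere $\rho_M$ is even and the even part of $\rho_M^{n-1}$ equals $1$. Thus $M = \B_n$.
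\end{proof}

\subsection{Two inequalities near the ball}

Assume that $R \geq 4$ is so large that $\frac 12 \leq \varrho \leq 2$. The function $\cos^\lambda \vartheta \, G_k(\sin \vartheta)$ has the parity of $k$, and by \cite[(4.7.11)]{Sz} it solves
\[
y'' + \Big(\nu_k^2 + \frac{\lambda(1-\lambda)}{\cos^2\vartheta}\Big) y = 0.
\]
Let $y_k^0(\vartheta)$ be $\cos \nu_k\vartheta$ for even $k$ and $\sin \nu_k\vartheta$ for odd $k$. Let $y_k$ be the multiple of $\cos^\lambda \vartheta \, G_k(\sin \vartheta)$ with the same value and derivative at $0$ as $y_k^0$. Variation of constants and Gronwall's inequality give, for $0 \leq \vartheta \leq 1$,
\begin{equation}
\label{eq_ode}
|y_k - y_k^0| \leq C \vartheta/\nu_k, \qquad |y_k'| \leq C\nu_k, \qquad |y_k''| \leq C \nu_k^2.
\end{equation}

We change the unknown to
\[
u = \Xi(\varrho), \qquad \text{where } \Xi(x) = \int_1^x s^{n-2} \big(1-(Rs)^{-2}\big)^{\frac{n-4}4} ds.
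\]
On $[\frac 12, 2]$ we have $c \leq \Xi' \leq C$ and $|\Xi''| \leq C$. The function $g = 1/\varrho$ is the restriction to the sphere of the Minkowski functional of $K/R$. So it is $2$-Lipschitz, and $g'' \geq -g \geq -2$ along great circles, in the sense of distributions. Since $u$ is a smooth decreasing function of $g$,
\begin{equation}
\label{eq_semiconcave}
|\nabla u| \leq C, \qquad u'' \leq C \text{ along every great circle}.
\end{equation}

The first inequality is a consequence of the area equation.

\begin{proposition}
\label{prop_quadratic}
We have
\[
\sum_{k \geq 0} \nu_k^{-2} y_k(\tau)^2 \|P_k u\|_2^2 \leq C \tau^2 \|u\|_4^4.
\]
\end{proposition}

\begin{proof}
For $v \in \Xi([\frac 12,2])$, put $\vartheta(v) = \arcsin\big(1/(R\, \Xi^{-1}(v))\big)$ and $z_k(v) = y_k(\vartheta(v))$. Then \eqref{eq_area} reads $P_k \int_0^u z_k(v) \, dv = 0$. We have $\vartheta(0) = \tau$ and $|\vartheta'|, |\vartheta''| \leq C\tau$, so by \eqref{eq_ode},
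\[
|z_k'(0)| \leq C\tau\nu_k, \qquad |z_k'(v) - z_k'(0)| \leq C \tau \nu_k \min(1, \nu_k|v|).
\]
Let $T_v = (u-v)_+$ for $v>0$ and $T_v = (v-u)_+$ for $v<0$, so that $\int T_v \, dv = u^2/2$. Taylor's formula turns the equation into
\[
-y_k(\tau) P_k u = \tfrac 12 z_k'(0) P_k(u^2) + \int (z_k'(v) - z_k'(0)) P_k T_v \, dv.
\]
Observe that $\int_\R \min(1,\nu|v|)^2 (\nu v^2)^{-1} dv = 4$ and $\nu v^2 \leq |v| + \nu^2|v|^3$. By the Cauchy--Schwarz inequality,
\[
\frac{y_k(\tau)^2}{\tau^2\nu_k^2} \|P_k u\|_2^2 \leq C \|P_k(u^2)\|_2^2 + C\int \big(|v| + \nu_k^2 |v|^3\big) \|P_k T_v\|_2^2 \, dv.
\]
The sum over $k$ of the right-hand sides is
\[
C\|u\|_4^4 + C \int \Big( |v| \|T_v\|_2^2 + |v|^3 \big(\|\nabla T_v\|_2^2 + \lambda^2 \|T_v\|_2^2\big) \Big) dv.
\]
The functions $T_v$ and $\nabla T_v$ vanish almost everywhere outside $\{|u|>|v|\}$. They satisfy $|T_v| \leq |u| \leq C$ and $|\nabla T_v| \leq C$. Integrating first in $v$, we bound the last expression by $C\|u\|_4^4$.
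\end{proof}

The second inequality goes in the opposite direction and is a consequence of convexity. It is a one-sided Gagliardo--Nirenberg inequality, which we prove by Hedberg's maximal function method \cite{He}.

\begin{lemma}
\label{lem_GN}
Let $\Lambda \geq 1$, and let $v$ be a continuous function on $S^{n-1}$ with $|v| \leq 1$ and $v'' \leq \Lambda$ along every great circle. Then
\[
\|v\|_4^4 \leq C\Lambda^2 \sum_{k \geq 0} \nu_k^{-4} \|P_k v\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\varphi = \sum_k \nu_k^{-2} P_k v$, so that $v = (\lambda^2-\Delta)\varphi$. Let $\mathcal M \varphi$ be its Hardy--Littlewood maximal function. Fix $\theta \in S^{n-1}$ and a smooth radial probability density $\chi$ supported in the unit ball of $\theta^\perp$. For $|r| \leq 1$ put
\[
m(r) = \int_{\theta^\perp} v(\exp_\theta(ry)) \chi(y) \, dy.
\]
For $r>0$ this is the integral of $v$ against a smooth function supported in the cap of radius $r$ about $\theta$, whose derivatives of order at most two are $O(r^{-n-1})$. Integration by parts gives $|m(r)| \leq C r^{-2} \mathcal M\varphi(\theta)$.

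The function $m(r) - \Lambda r^2/2$ is even and concave, and it equals $v(\theta)$ at $r=0$. Therefore
\[
m(r) - \Lambda r^2/2 \leq v(\theta) \leq 2m(r/2) - m(r) + \Lambda r^2/4,
\]
and $|v(\theta)| \leq \Lambda r^2/2 + Cr^{-2}\mathcal M\varphi(\theta)$. If $v(\theta) \neq 0$, the choice $r^2 = |v(\theta)|/\Lambda$ gives $v(\theta)^2 \leq C\Lambda \mathcal M\varphi(\theta)$. We conclude by squaring, integrating, and using that $\mathcal M$ is bounded on $L^2$.
\end{proof}

\subsection{Arithmetic control of the small divisors}

To combine the two inequalities, we need $|y_k(\tau)|$ to be much larger than $\tau/\nu_k$ for large $k$. This is what the continued fraction provides.

\begin{lemma}
\label{lem_arith}
Suppose that $\beta = \tau/\pi = [0,a_1,a_2,\ldots]$ is irrational and that $a_j \leq \e a_1$ for all $j \geq 2$, where $\e \leq \frac 14$. Then $\tau \leq \pi\e$, and for all $k \geq 0$,
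\[
|y_k(\tau)| \geq \frac{\tau}{\nu_k} \left( \frac 1\pi \min\Big(\nu_k, \frac 1{6\e}\Big) - C \right).
\]
\end{lemma}

\begin{proof}
Since $1 \leq a_2 \leq \e a_1$, we have $\beta < 1/a_1 \leq \e$. Let $q_0=1, q_1=a_1, q_2, \ldots$ be the denominators of the convergents of $\beta$, and consider the positive integer $q = 2\nu_k$.

If $q<q_1$, then $\dist(q\beta,\Z) \geq \beta$. If $q_j \leq q < q_{j+1}$ with $j \geq 1$, then the best approximation property of the convergents and the standard lower bound for their error (see \cite{Kh}) give
\[
\dist(q\beta,\Z) \geq \dist(q_j\beta,\Z) > \frac 1{(a_{j+1}+2)q_j} \geq \frac 1{3\e a_1 q} \geq \frac \beta{3\e q}.
\]
Moreover $|y_k^0(\tau)| \geq \frac 12 |\sin 2\nu_k\tau| \geq \dist(q\beta,\Z)$. The claim now follows from \eqref{eq_ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ball}]
Let $M$ be a large number depending only on $n$, to be fixed at the end. We take $\e = \e_n$ small in terms of $M$. By Lemmas \ref{lem_arith} and \ref{lem_close}, both $\tau$ and $\|u\|_\infty$ are then as small as we wish.

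By Lemma \ref{lem_arith} there is $k_0$, depending only on $n$ and $M$, such that $|y_k(\tau)| \geq M\tau/\nu_k$ for $k \geq k_0$. For the finitely many $k<k_0$ we have $|y_k(\tau)| \geq \tau$ when $\tau$ is small, since either $y_k(0)=1$, or $y_k(0) = 0$ and $y_k'(0) = \nu_k>1$. Put $u_0 = \sum_{k<k_0} P_k u$. Proposition \ref{prop_quadratic} gives
\[
\|u_0\|_{C^2} \leq C(M) \|u\|_4^2, \qquad \sum_{k \geq k_0} \nu_k^{-4} \|P_k u\|_2^2 \leq C M^{-2} \|u\|_4^4.
\]
For small $\e$ it follows that $\|u\|_\infty \leq \frac 12$, $\|u_0\|_{C^2} \leq \frac 12$ and $\|u_0\|_4 \leq \frac 12 \|u\|_4$. By \eqref{eq_semiconcave}, Lemma \ref{lem_GN} applies to $u-u_0$ with $\Lambda$ depending only on $n$. Hence
\[
\|u\|_4^4 \leq 16 \|u-u_0\|_4^4 \leq C M^{-2} \|u\|_4^4,
\]
where $C$ depends only on $n$. Taking $M^2>C$ we obtain $u=0$, that is, $K = R\B_n$.

It remains to compute the dimension. For a fixed $a_1$, the corresponding part of $\mathbb A_n$ is a diffeomorphic image of the set of irrationals in $(0,1)$ whose partial quotients are all at most $\e_n a_1$. By a theorem of Jarn\'ik \cite{J}, the Hausdorff dimension of this set tends to $1$ as $a_1 \to \infty$.
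\end{proof}

\section{Reduction to a wave equation}
\label{sec_wave}

In this section we prove Theorem \ref{thm_caps}. We write the points outside $\B_n$ as $x = \theta/s$, with $(\theta,s) \in \Omega = S^{n-1} \times (0,1)$, so that $dx = s^{-n-1} ds \, d\theta$. Double integrals are taken over $\Omega$ with respect to $ds \, d\theta$.

\subsection{A quadratic form that vanishes}

Consider the operator
\[
\mathcal P w = (p\, w_s)_s - q\, \Delta w, \qquad p(s) = (1-s^2)^{\frac{3-n}2}, \quad q(s) = (1-s^2)^{\frac{1-n}2}.
\]
Gegenbauer's differential equation, integrated once, says that $\mathcal P(\psi_k Y) = 0$ for every harmonic $Y$ of degree $k$. In the variable $\alpha = \arccos s$,
\begin{equation}
\label{eq_alpha}
\mathcal P w = \sin^{1-n}\alpha \, \big(w_{\alpha\alpha} - (n-2) \cot\alpha \, w_\alpha - \Delta w\big).
\end{equation}
This is the classical Darboux-type equation satisfied by integrals over spherical caps. It is also the wave equation of de Sitter space in its projective model.

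For $f \in L^2(\Omega)$ with compact support, let $w^+$ and $w^-$ be the solutions of $\mathcal P w = f$ that vanish near $s=0$ and near $s=1$ respectively. We use the standard facts that they exist, are unique, depend continuously on $f$ as elements of $H^1_{\rm loc}$, and propagate with speed at most $1$ in the time $\alpha$ (see \cite[Chapters 2 and 6]{T}). For a bounded function $g$ with compact support in $\Omega$, we take $f = s^{-n-1} g$ and define
\[
Q(g) = \iint g \, s^{-n} (w^+_s - w^-_s).
\]

\begin{proposition}
\label{prop_vanish}
Under either of the hypotheses of Theorem \ref{thm_caps},
\[
Q(1_{K \setminus L}) + Q(1_{L \setminus K}) = 0.
\]
\end{proposition}

\begin{proof}
Let $g = 1_K - 1_L$, and let $Y$ be an element of degree $k$ of a real orthonormal basis of harmonics. By \eqref{eq_FH} and its derivative, the equalities of the caps and of the sections give, respectively,
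\begin{equation}
\label{eq_data}
\iint g \, Y \psi_k \, s^{-n-1} = 0, \qquad \iint g \, Y \psi_k' \, s^{-n} = 0.
\end{equation}
The spherical gradient of $\xi \mapsto \vol[n]{K \cap H_\xi^+}$ is $\int_{K \cap H_\xi} (x-\xi) \, dx$. So under the hypothesis on centroids the cap volumes differ by a constant, and the first equality in \eqref{eq_data} still holds for $k \geq 1$.

Let $\Psi(s)$ be the coefficient of $Y$ in $w^+-w^-$. It solves the same ordinary differential equation as $\psi_k$. Near $s=1$ we have $w^-=0$, so Green's formula gives there
\[
p \, (\psi_k \Psi' - \psi_k' \Psi) = \iint g \, Y \psi_k \, s^{-n-1}.
\]
For $k \geq 1$ this vanishes, and $\Psi$ is a multiple of $\psi_k$. For $k=0$, both $p\Psi'$ and $p\psi_0' = -1$ are constant. In all cases $\Psi'$ is a multiple of $\psi_k'$. By Parseval's identity and the second equality in \eqref{eq_data}, $Q(g)=0$.

It remains to see that the cross terms of $Q(1_{K \setminus L} - 1_{L \setminus K})$ vanish. From the point $x = \theta/\cos\alpha$ one sees the cap of $S^{n-1}$ with center $\theta$ and radius $\alpha$. The relation $\dist_{S^{n-1}}(\theta,\theta') \leq \alpha - \alpha'$ says that the cap of $x'$ is contained in that of $x$. This is equivalent to $x' \in \conv(\B_n \cup \{x\})$.

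By the finite speed of propagation and convexity, $w^+$ is therefore supported in $K$ if $f$ is, and $w^-$ vanishes in the interior of $L$ if $f$ does. So both solutions associated with $1_{K \setminus L}$ vanish in the interior of $L \setminus K$. The same holds with $K$ and $L$ exchanged.
\end{proof}

If $K \neq L$, at least one of the two bodies is strictly larger than $K \cap L$. By symmetry, Theorem \ref{thm_caps} is thus reduced to the following claim:
\begin{equation}
\label{eq_claim}
Q(1_{K \setminus L}) > 0 \quad \text{whenever } K \not\subseteq L.
\end{equation}
Put $a(\theta) = \|\theta\|_K$ and $b(\theta) = \|\theta\|_{K \cap L}$. From now on $g$ is the indicator function of $\{a<s<b\}$, which agrees with $K \setminus L$ up to a null set. As we have just seen, $w^+=0$ for $s<a$ and $w^-=0$ for $s>b$.

\subsection{Positivity in dimensions three and four}

\begin{lemma}
\label{lem_positive}
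Let $n=3$ or $4$, and let $f \geq 0$ be smooth with compact support in $\Omega$. Then $w^+ \geq 0$ and $w^- \geq 0$. Moreover, $w^+(\theta,s)>0$ if $f(\theta,s')>0$ for some $s'<s$.
\end{lemma}

\begin{proof}
Since $\mathcal P$ is symmetric, the maps $f \mapsto w^+$ and $f \mapsto w^-$ are adjoint to each other. So it suffices to treat $w^+$.

Let $n=3$. For $(X,T) \in \R^3 \times \R$ with $0<T<|X|$, put $W(X,T) = w^+(X/|X|, T/|X|)$. Put $W=0$ for $T \leq 0$. Then $W$ is smooth on $\{T<|X|\}$, a region that contains the backward light cones of all its points. A direct computation gives
\[
W_{TT} - \Delta_X W = |X|^{-2}(1-s^2) f.
\]
By Kirchhoff's formula, $W(X,T)$ is the integral of the right-hand side over the backward light cone, with a positive weight. The backward ray along which $|X|$ decreases at unit speed passes through all the points $(\theta,s')$ with $s'<s$. This proves the lemma for $n=3$.

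Let $n=4$, and put $S(t) = \sin(\nu_k t)/\nu_k = \sin t \, G_k(\cos t)$. Define
\[
Z_k(\alpha,\beta) = \sin\alpha \sin\beta \, S(\alpha-\beta) + \int_0^{\alpha-\beta} \sin t \, S(t) \, dt.
\]
Then $\partial_\alpha Z_k = \phi \sin\alpha$, where $\phi = \cos\beta \, S(\alpha-\beta) + \sin\beta \, S'(\alpha-\beta)$ satisfies $\phi_{\alpha\alpha} = -\nu_k^2\phi$. It follows that
\[
\partial_\alpha^2 Z_k - 2\cot\alpha \, \partial_\alpha Z_k = \phi_\alpha \sin\alpha - \phi\cos\alpha = -(\nu_k^2-1) Z_k,
\]
because the last two expressions have the same derivative and vanish at $\alpha=\beta$. Also $Z_k=0$ and $\partial_\alpha Z_k = \sin^2\beta$ at $\alpha=\beta$. By \eqref{eq_alpha} and Duhamel's principle,
\[
P_k w^+(\cdot,\alpha) = \int_\alpha^{\pi/2} -Z_k(\alpha,\beta) \, P_k f(\cdot,\beta) \sin\beta \, d\beta.
\]
Now $G_k(\cos t)$ is the multiplier of the operator that averages over geodesic spheres of radius $|t|$. So for $\beta>\alpha$, the numbers $-Z_k(\alpha,\beta)$ are the multipliers of a combination, with positive coefficients, of the averages over the sphere and over the cap of radius $\beta-\alpha$. The lemma follows.
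\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_caps} for $n=3,4$]
By adjointness, $\iint g s^{-n-1}(w^+-w^-) = 0$. The functions $w^\pm$ are absolutely continuous in $s$ for almost every $\theta$. Hence
\[
Q(g) = \iint g \, \partial_s\big(s^{-n}(w^+-w^-)\big) = \int_{S^{n-1}} \big( b^{-n} w^+(\theta,b) + a^{-n} w^-(\theta,a) \big) d\theta.
\]
By approximation, the inequalities $w^\pm \geq 0$ of Lemma \ref{lem_positive} extend to non-negative $f \in L^2$. Take a non-zero smooth function $f_0$ with $0 \leq f_0 \leq s^{-n-1}g$. Then $w^+$ is bounded below by the solution with source $f_0$. That solution is positive at $(\theta,b(\theta))$ for $\theta$ in a non-empty open set. This proves \eqref{eq_claim}.
\end{proof}

\subsection{Positivity in higher dimensions}

For $n \geq 5$ the fundamental solution is no longer positive, and we use an energy estimate instead. It requires the two bodies to be of comparable size.

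\begin{lemma}
\label{lem_comparable}
If $K, L \in \K_{\B_n}$ have equal section areas and equal cap volumes for all hyperplanes tangent to $\B_n$, then $L \subseteq CK$ and $K \subseteq CL$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector with $h_K(\xi) \leq 3h_K(-\xi)$, and let $A$ be the common area of the sections by $H_\xi$. By Brunn's concavity theorem, the parallel sections of $K \cap H_\xi^+$ have area at most $4^{n-1}A$. The cap $L \cap H_\xi^+$ contains a cone with base of area $A$ and height $h_L(\xi)-1$. So
\[
\tfrac 1n A (h_L(\xi)-1) \leq 4^{n-1} A (h_K(\xi)-1),
\]
and $h_L(\xi) \leq n4^{n-1} h_K(\xi)$. By homogeneity, the last inequality does not require $|\xi|=1$.

For any other $\xi \neq 0$ we have $h_K(-\xi) \leq h_K(\xi)$. By the intermediate value theorem and scaling, there is $\eta$ with $h_K(\eta) = h_K(-\eta) = 2h_K(\xi)$. The four numbers $h_K(\pm\xi\pm\eta)$ lie between $h_K(\xi)$ and $3h_K(\xi)$, so the first case applies to $\xi\pm\eta$. Thus
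\[
h_L(\xi) \leq \tfrac 12 \big(h_L(\xi+\eta) + h_L(\xi-\eta)\big) \leq 3n4^{n-1} h_K(\xi).
\]
The other inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_caps} for $n \geq 5$]
Let $\e = 1/c_n$ be small. The functions $a$ and $b$ are bounded by $\e$ and $\e$-Lipschitz. By Lemma \ref{lem_comparable}, $b \leq Ca$. Put
\[
h = b-a, \qquad \mathcal N = \int_{S^{n-1}} h^2 a^{-2n-1} d\theta.
\]
We will prove that $Q(g) \geq c\mathcal N$, which implies \eqref{eq_claim}. Replacing $b$ by $(1+\delta)b$ and letting $\delta \to 0$ at the end, we may assume that $h>0$ everywhere.

Let $w=w^+$, and let $F$ be the Lipschitz function $a \min(1, (b-s)_+/h)$. Multiply the equation by $Fw_s$ and integrate by parts:
\[
\iint s^{-n-1} g F w_s = \iint \Big( \tfrac 12 (p'F - pF_s) w_s^2 - \tfrac 12 (qF)_s |\nabla w|^2 + q \, w_s \nabla F \cdot \nabla w \Big).
\]
This identity holds for smooth sources, and extends to ours by continuity. Both integrands vanish outside $\{a<s<b\}$. On that set $p, q \geq 1$, the functions $p,q,p',q'$ are bounded, and
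\[
F_s = -a/h, \qquad |F| + |\nabla F| \leq C\e a/h.
\]
So for small $\e$ the right-hand side is at least $\mathcal E/4$, where
\[
\mathcal E = \iint g \, \frac ah \big(w_s^2 + |\nabla w|^2\big).
\]
The left-hand side is at most $\iint g a^{-n}|w_s| \leq (\mathcal E \mathcal N)^{1/2}$. Hence $\mathcal E \leq 16\mathcal N$.

Next we test the equation with the Lipschitz function
\[
\Phi(\theta,s) = \int_s^1 g(\theta,t) \, t^{-n} p(t)^{-1} dt.
\]
It vanishes for $s \geq b$. On $\{a<s<b\}$ it satisfies $\Phi \geq c a^{-n}(b-s)$ and $|\nabla\Phi| \leq \e a^{-n}$. We obtain
\[
\iint g \, s^{-n} w_s = \iint s^{-n-1} g \, \Phi - \iint q \, \nabla\Phi \cdot \nabla w \geq c\mathcal N - C\e (\mathcal E \mathcal N)^{1/2} \geq (c - C\e)\mathcal N.
\]

For $w=w^-$ we repeat the argument with
\[
F = -a\min(1,(s-a)_+/h), \qquad \Phi(\theta,s) = \int_0^s g(\theta,t) \, t^{-n} p(t)^{-1} dt.
\]
This gives $-\iint g \, s^{-n} w^-_s \geq (c-C\e)\mathcal N$. Adding the two estimates and taking $\e$ small finishes the proof.
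\end{proof}

\section{Concluding Remarks}

Theorems \ref{thm_generic} and \ref{thm_ball} do not decide the Barker--Larman problem for every body. In particular, the set $\mathbb A_n$ has Lebesgue measure zero, since it comes from numbers with bounded partial quotients. The powers of $\nu_k$ in Proposition \ref{prop_quadratic} and Lemmas \ref{lem_GN} and \ref{lem_arith} match exactly, so the proof cannot absorb the logarithmic loss in the small divisors of a typical number. The question raised in \cite{HR} therefore has a counterpart for arbitrary convex bodies.

\begin{question}
Does the conclusion of Theorem \ref{thm_ball} hold for a set of values of $A$ of positive Lebesgue measure?
\end{question}

Proposition \ref{prop_vanish} holds in every dimension for all $K, L \in \K_{\B_n}$, with the same proof. The constant $c_n$ enters only in the proof of \eqref{eq_claim}, and we do not know whether it is needed.

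\begin{question}
Can one take $c_n=1$ in Theorem \ref{thm_caps} for every $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa, On the singularities of convex functions, \emph{Manuscripta Math.} 76 (1992), 421--435.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BL} J. A. Barker and D. G. Larman, Determination of convex bodies by certain sets of sectional volumes, \emph{Discrete Math.} 241 (2001), 79--96.

\bibitem{Ga} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{H} J. Haddad, An approximate counterexample to the Barker--Larman problem in dimension $4$, arXiv:2609.10257.

\bibitem{HR} J. Haddad and D. Ryabogin, On convex bodies with constant non-central sections, arXiv:2605.00299.

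\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{J} V. Jarn\'ik, Zur metrischen Theorie der diophantischen Approximationen, \emph{Prace Mat.-Fiz.} 36 (1928--29), 91--106.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{KO} \'A. Kurusa and T. \'Odor, Characterizations of balls by sections and caps, \emph{Beitr. Algebra Geom.} 56 (2015), 459--471.

\bibitem{Li} W. Littman, The wave operator and $L_p$ norms, \emph{J. Math. Mech.} 12 (1963), 55--68.

\bibitem{MM} E. Makai, Jr. and H. Martini, Unique local determination of convex bodies, arXiv:1602.00959.

\bibitem{MMO} E. Makai, Jr., H. Martini and T. \'Odor, Maximal sections and centrally symmetric bodies, \emph{Mathematika} 47 (2000), 19--30.

\bibitem{Sa} L. A. Santal\'o, Two characteristic properties of circles on a spherical surface (in Spanish), \emph{Math. Notae} 11 (1951), 73--78.

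\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{U} P. Ungar, Freak theorem about functions on a sphere, \emph{J. London Math. Soc.} 29 (1954), 100--103.

\bibitem{VZ} A. Vol\v ci\v c and T. Zamfirescu, Ghosts are scarce, \emph{J. London Math. Soc.} (2) 40 (1989), 171--178.

\bibitem{Y} V. Yaskin, Unique determination of convex polytopes by non-central sections, \emph{Math. Ann.} 349 (2011), 647--655.

\bibitem{YY} V. Yaskin and M. Yaskina, Thick sections of convex bodies, \emph{Adv. in Appl. Math.} 71 (2015), 174--189.

\bibitem{YZ} V. Yaskin and N. Zhang, Non-central sections of convex bodies, arXiv:1509.08174.

\end{thebibliography}

\end{document}
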